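# Ambiguous Volatility and the Existence of Competitive Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** I settle the existence question for Arrow–Debreu equilibrium in the economy of Beissner and Riedel, where agents have maxmin preferences over a common interval of volatilities and consume quasi-continuous claims. For smooth utility functions satisfying the Inada conditions, an equilibrium exists for all endowments if and only if all agents have the same constant relative risk aversion. In every other case there are endowments, with an aggregate arbitrarily close to a constant, at which no individually rational allocation is even weakly efficient. The failure extends to preferences that penalize distortions of volatility.

## 1 Introduction

Volatility is hard to forecast, and a large literature models investors who know only that it lies in an interval. The priors of such investors are not dominated by any one measure, so the usual Lebesgue spaces cannot serve as commodity spaces. The standard replacement is the space of quasi-continuous claims, on which the stochastic calculus of Peng (2007) is built. Whether markets clear in this space is a basic question. Beissner and Riedel (2018) prove that they do when the aggregate endowment has the same distribution under every prior. They point out that the classical existence theorems do not apply, and they leave the general question open (see the introduction to arXiv:1409.6940).

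I answer this question for every profile of smooth, strictly concave utility functions satisfying the Inada conditions. If all agents have the same constant relative risk aversion, an equilibrium always exists. Otherwise there are endowments for which none exists, however narrow the interval of volatilities and however short the horizon. Two agents suffice, and they may have identical preferences. The conclusion does not depend on the choice of price space, because what fails is the existence of individually rational efficient allocations.

The reason is as follows. Realized volatility is observable, so contracts can depend on it and an adversarial nature can use it to send signals. I construct an endowment for which these signals force an efficient sharing rule to magnify small bets between the agents into large ones. The initial bets can be arbitrarily small and can depend on arbitrarily short stretches of the path. No quasi-continuous claim is that sensitive.

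### 1.1 Related literature

Epstein and Ji (2013) study asset prices under ambiguous volatility with a representative agent. The existence theorem of Beissner and Riedel (2018) is the closest result to mine. It extends arguments of Billot et al. (2000) and Dana (2002) to non-dominated priors. Beissner (2013, 2017) and Beissner and Denis (2018) develop commodity–price duality and general equilibrium theory for quasi-continuous claims. Theorem 2.1 implies that an existence theorem covering maxmin agents in these spaces needs a hypothesis beyond the usual ones on preferences and endowments. Bartl, Kupper and Neufeld (2021) obtain optimizers in a related single-agent problem by using medial limits, which do not preserve quasi-continuity.

In infinite-dimensional equilibrium theory, closedness of the utility possibility set is either derived from weak compactness, as in Bewley (1972), or assumed, as in Mas-Colell (1986). Araujo (1985) shows that individually rational efficient allocations can fail to exist without Mackey continuity of preferences. Here closedness fails for ordinary maxmin preferences (Gilboa and Schmeidler, 1989) with a common, weakly compact set of priors. The exceptional case in my theorem is the one in which sharing rules are linear, as in Wilson (1968).

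The process that I construct is a discrete relative of Tanaka's equation, in which the noise determines the modulus of the solution but not its sign. See Barlow (1982) for other equations without strong solutions.

### 1.2 Outline

Section 2 describes the economy and states the main result. Section 3 studies static risk sharing. Section 4 constructs the endowment. Section 5 treats penalized volatility, and section 6 concludes. Proofs are in the appendix.

## 2 The economy

### 2.1 Priors and commodities

Let $\Omega$ be the space of continuous real paths on $[0,T]$ starting at zero, with the uniform norm, coordinate process $B$ and filtration $(\mathcal F_t)$. Fix $0<\underline\sigma<\overline\sigma$. The set of priors $\mathcal P$ consists of all laws under which $B$ is a martingale and
$$\underline\sigma^2\,dt\le d\langle B\rangle_t\le\overline\sigma^2\,dt .$$
This set is convex and weakly compact. Random variables are identified if they agree almost surely under every prior.

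A function is *quasi-continuous* if, for every $\varepsilon>0$, its restriction to the complement of some open set $O$ with $\sup_P P(O)<\varepsilon$ is continuous. The commodity space $\mathbb H$ consists of the bounded Borel functions with a quasi-continuous version.

By Denis, Hu and Peng (2011, Theorem 25), a bounded Borel function lies in $\mathbb H$ if and only if it is a limit of bounded continuous functions in the norm $\|f\|_1=\sup_P\mathbb E_P|f|$. By tightness, the approximating functions can be taken Lipschitz. Consequently $\mathbb H$ is closed under continuous operations and bounded $\|\cdot\|_1$-limits, and $P\mapsto\mathbb E_Pf$ is continuous for $f\in\mathbb H$.

### 2.2 Preferences and equilibrium

There are $I\ge2$ agents, who consume at time $T$. Agent $i$ has an endowment $e_i\in\mathbb H$ bounded away from zero, and utility
$$U_i(c)=\inf_{P\in\mathcal P}\mathbb E_P[u_i(c)],\qquad c\in\mathbb H_+ .$$
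Throughout, $u_i$ is twice continuously differentiable on $(0,\infty)$, with $u_i'>0$, $u_i''<0$, $u_i'(0+)=\infty$ and $u_i'(\infty)=0$. I set $u_i(0)=u_i(0+)$.

An *allocation* is a vector $c\in\mathbb H_+^I$ whose sum is $e=\sum_ie_i$. It is *strictly dominated* if another allocation gives every agent higher utility. An *equilibrium* is an allocation $c$ and a linear functional $\Psi$ on $\mathbb H$ such that each $c_i$ maximizes $U_i$ on $\{c'\in\mathbb H_+:\Psi(c')\le\Psi(e_i)\}$.

### 2.3 Main result

**Theorem 2.1.**

(i) *If all agents have the same constant relative risk aversion, an equilibrium exists for all endowments.*

(ii) *Otherwise, for every $\varepsilon>0$ there are endowments and constants $\bar e,\eta>0$ such that $|e/\bar e-1|\le\varepsilon$ and every allocation satisfying $U_i(c_i)\ge U_i(e_i)-\eta$ for all $i$ is strictly dominated. This economy has no equilibrium.*

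Part (i) is elementary and is included to complete the characterization. Part (ii) shows that an arbitrarily small amount of aggregate ambiguity can destroy existence and leave the core empty. Because $\eta>0$, the failure survives all uniformly small redistributions of the endowments. Allowing unbounded quasi-continuous claims does not help, since allocations are bounded by $e$.

Agents with the same constant relative risk aversion can be merged into one (appendix C). In sections 3 and 4 I therefore assume that

> **(A)** no two agents have the same constant relative risk aversion.

## 3 Static risk sharing

### 3.1 Weights and lotteries

Write $u(c)=(u_i(c_i))_i$ and $\mathcal Y=\prod_iu_i((0,\infty))$. The resources needed to deliver the utility vector $y\in\mathcal Y$ are
$$C(y)=\sum_iu_i^{-1}(y_i).$$
This function is $C^2$ and strictly convex. Its gradient has the inverse $b$, defined on strictly positive weight vectors by
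$$b_i(\alpha)=v_i(\log\alpha_i),\qquad v_i(s)=u_i\big((u_i')^{-1}(\exp(-s))\big).$$
By concavity, for $c\in\mathbb R^I_+$,
$$\sum_ic_i\le C(b(\alpha))\quad\Longrightarrow\quad\alpha\cdot u(c)\le\alpha\cdot b(\alpha),\tag{1}$$
with equality on the right only if $u(c)=b(\alpha)$.

A *lottery* is a finitely supported probability $\mu$ on $\mathbb R$. For $q\in\mathcal Y$, let $\alpha(\mu,q)$ be the unique positive vector $\alpha$ satisfying
$$\int b(\exp(s)\alpha)\,\mu(ds)=q.\tag{2}$$
For lotteries on a fixed finite set, it is continuous in $(\mu,q)$. If $s$ has law $\mu$ and the aggregate endowment is $C(b(\exp(s)\alpha))$, then $q$ lies on the expected utility frontier and $\alpha$ is normal to the frontier there.

**Proposition 3.1.** *There is a compact set $\mathcal Y_0\subset\mathcal Y$ with the following property. For every $\delta>0$ there are $\bar y\in\mathcal Y_0$ and lotteries $\mu_1,\dots,\mu_I$ on $[-\delta,\delta]$ such that the vectors $\alpha(\mu_m,\bar y)$ are linearly independent.*

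The proposition gives $I$ frontiers that cross transversally at $\bar y$. If nature chooses among them, the frontier facing the agents has a corner. This is the only place where (A) is used.

### 3.2 A movable parabola

Fix $\delta$, $\bar y$ and the $\mu_m$. Let $\beta$ be the average of the vectors $\alpha(\mu_m,\bar y)$, let $d$ be a unit vector orthogonal to $\beta$, and let $g=\beta/|\beta|^2$. For parameters $\kappa,\theta$, define
$$\gamma(x)=xd-\kappa x^2g,\qquad\beta(p)=\beta+2\kappa p\,d,$$
$$w=Vd+\kappa Hg,\qquad q=\frac{\bar y+w+\gamma(p)-\theta\,b(\beta(p))}{1-\theta}.\tag{3}$$
The curve $\gamma$ is a parabola, $\beta(p)$ is normal to it at $\gamma(p)$, and $w$ is a translation with coordinates $(V,H)$.

**Lemma 3.2.** *For every sufficiently small $\rho>0$ there are $\theta\in(0,\frac12]$ and $\kappa,r>0$ such that the following hold.*

(i) *If $q^1,\dots,q^I$ are within $\rho$ of $\bar y$, then the vectors $\alpha(\mu_m,q^m)$ are linearly independent, and every vector within $\rho$ of $\beta$ is a strictly positive combination of them.*

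(ii) *If $|p|\le4r$, $|V|\le2r$ and $|H|\le20r^2$, then $|\beta(p)-\beta|\le\rho$ and $|q-\bar y|\le\rho/2$.*

(iii) *If $|x|,|p|\le4r$, then $C\big(b(\beta(p))+(\gamma(x)-\gamma(p))/\theta\big)\le C(b(\beta(p)))$.*

Suppose that nature first chooses $p$. The agents then face the smooth frontier through $b(\beta(p))$ with probability $\theta$, and a corner at $q$ otherwise. The lemma says that they can secure any point of the arc $\bar y+w+\gamma(x)$, while nature can hold them below any tangent to it. The next section makes $w$ depend on the past.

## 4 A dynamic endowment

### 4.1 Signals and draws

I use countably many non-overlapping time intervals, called *slots*. Each slot $J=[s,t]$ carries either a *signal* or a *draw*, defined respectively by
$$a_J=\frac{(\langle B\rangle_t-\langle B\rangle_s)/|J|-\underline\sigma^2}{\overline\sigma^2-\underline\sigma^2}\in[0,1],\qquad\Upsilon_J=\Phi\left(\frac{B_\tau-B_s}{\underline\sigma\sqrt{|J|}}\right).$$
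Here $\Phi$ is the standard normal distribution function, and $\tau\le t$ is the time at which $\langle B\rangle_\tau-\langle B\rangle_s=\underline\sigma^2|J|$.

**Lemma 4.1.** *Signals and draws belong to $\mathbb H$. Under every prior, $\Upsilon_J$ is uniform on $[0,1]$ and independent of $\mathcal F_s$. If $f\in\mathbb H$ is $\mathcal F_s$-measurable, then $\mathbf 1\{\Upsilon_J<f\}\in\mathbb H$.*

Thus nature controls the signals and has no influence on the draws.

### 4.2 The cascade

Set
$$\pi_k=\frac1{2k^2},\qquad N_k=2k^4,\qquad r_0=r,\qquad r_k=\pi_kr_{k-1}.$$
Consider the ordered tree in which each node of depth $k-1$ has $N_k$ children. Each node is assigned a time interval, its *block*. The block consists of the blocks of the node's children, in order, followed (except at the root) by a *seed* stage and then a *trial* stage. The block of the root is the *cascade*.

Each stage $\ell$ has three consecutive slots: a signal $a_\ell$, a draw $\Upsilon_\ell$ and a signal $a'_\ell$. A node of depth $k$ *succeeds* if the draw of its trial is below $\pi_k$, and *fails* otherwise.

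Let $\mathcal E(j)$ be the set of earlier siblings of node $j$ and of its ancestors. Define
$$o_j=\min_{j'\in\mathcal E(j)}a_{\text{trial of }j'}\,\mathbf 1\{j'\text{ fails}\},$$
with $o_j=1$ if $\mathcal E(j)$ is empty. The node is *open* if $o_j>\frac12$.

A further signal $\nu$ precedes the cascade. Fix continuous functions $\phi_n:[0,1]\to[0,1]$, $n\ge1$, with disjoint supports and $\phi_n(1/n)=1$. Fix also a continuous surjection $\psi:[0,1]\to[-1,1]$ with $\psi(0)=0$. For a stage $\ell$ of a node $j$ of depth $k$, define the following.

| | Seed | Trial |
|---|---|---|
| Intensity $\iota_\ell$ | $\min\{o_j,a_\ell,\phi_k(\nu)\}$ | $\min\{o_j,a_\ell\}$ |
| Target $\hat x_\ell$ | $r_k\operatorname{sgn}(\Upsilon_\ell-\frac12)$ | $0$ |
| Subsidy $S_\ell$ | $r_k^2\min\{2\iota_\ell,1\}$ | $r_k^2(\pi_k^{-1}-1)\min\{2\iota_\ell,1\}$ |
| Raw threat $\tau_\ell$ | $(2\iota_\ell-1)^+\psi(a'_\ell)$ | $(2\iota_\ell-1)^+\psi(a'_\ell)\mathbf 1\{j\text{ fails}\}$ |

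The stage is *live* if $\iota_\ell>\frac12$. Its *threat* is
$$\lambda_\ell=r_{k-1}\,\tau_\ell\prod_{\ell'}(1-|\tau_{\ell'}|),$$
where the product runs over earlier stages of depth $k$. Finally, put
$$S=\sum_\ell S_\ell,\qquad V=\sum_\ell\lambda_\ell,\qquad H=S+V^2-2\sum_\ell\lambda_\ell\hat x_\ell.\tag{4}$$

The subsidies of depth $k$ sum to at most $N_1\cdots N_k\,r_k^2/\pi_k=2k^22^{-k}r^2$. By telescoping, the absolute threats of depth $k$ sum to at most $r_{k-1}$. The series therefore converge uniformly, and $S\le12r^2$, $|V|\le2r$ and $|H|\le20r^2$. Each term is a continuous function of finitely many signals and indicators of draws, so $V,H\in\mathbb H$.

### 4.3 The aggregate endowment

Divide $[0,T]$ so that the following occur in order, where the $\Upsilon$'s are draws and the $a$'s are signals:
$$\Upsilon^0,\quad a^1,\quad\Upsilon^1,\quad\nu,\quad\text{the cascade},\quad a^2,\quad\Upsilon^2,\quad a^3,\quad\Upsilon^3 .$$
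Let $p=4r(2a^2-1)$, and define $w$ and $q$ by (3) and (4). Let $\mu$ be the lottery that equals $\mu_m$ when $a^3=m/I$, is interpolated linearly in between, and equals $\mu_1$ when $a^3\le1/I$. Let $s$ be the $\Upsilon^3$-quantile of $\mu$.

Call $\{\Upsilon^0<\frac12\}$ *heads*, and define a random weight vector $\chi$ as follows.

| Event | Definition | $\chi$ |
|---|---|---|
| Tails | $\Upsilon^0\ge\frac12$ | $\beta$ |
| Exit | heads, $\Upsilon^1<a^1$ | $\exp(s)\,\alpha(\mu,\bar y)$ |
| Smooth | heads, $\Upsilon^1\ge a^1$, $\Upsilon^2<\theta$ | $\beta(p)$ |
| Corner | heads, $\Upsilon^1\ge a^1$, $\Upsilon^2\ge\theta$ | $\exp(s)\,\alpha(\mu,q)$ |

The aggregate endowment is
$$e=C(b(\chi)).$$
By Lemma 4.1 it belongs to $\mathbb H$, and it is bounded away from zero. For small $\rho$, each component of $\chi$ is within a factor $\exp(3\delta)$ of the corresponding component of $\nabla C(\bar y)$. Since $\bar y$ stays in a compact set, taking $\delta$ small gives $|e/C(\bar y)-1|\le\varepsilon$.

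### 4.4 Attainable utilities

Write $U(c)=(U_i(c_i))_i$. Inequalities between vectors are componentwise.

**Proposition 4.2.** *Let $y\in\mathcal Y$ satisfy $C(y)\le C(b(\beta))$. For every $\eta>0$ there is an allocation $c$, bounded away from zero, with $U_i(c_i)\ge\frac12(\bar y_i+y_i)-\eta$ for all $i$.*

**Proposition 4.3.** *For every allocation $c$ there are $\hat c\in\mathbb R_+^I$ and $h\in\mathbb R^I$ such that*
$$U(c)\le\tfrac12\big(\bar y-h+u(\hat c)\big),\qquad\sum_i\hat c_i\le C(b(\beta)),\qquad\alpha(\mu_m,\bar y)\cdot h\ge0\ \text{ for all }m,$$
*and $h\ne0$.*

Together these results say that, on heads, the corner $\bar y$ can be approached but never reached. The tails event turns this one missing point into an open piece of the Pareto frontier.

To see why $\bar y$ is missing, let $X$ be the agents' position on the parabola. Reaching $\bar y$ amounts to choosing a martingale from zero whose terminal value satisfies
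$$\mathbb E_P\Big[X^2-S-2\sum_\ell\lambda_\ell(X-\hat x_\ell)\Big]\le0\quad\text{for all }P.$$
At a live stage, nature pays a subsidy and acquires the right to bet against any deviation from the target. At a seed, the subsidy exactly covers the variance of a move from $0$ to $\pm r_k$. At a trial, it exactly covers the variance of a move from $\pm r_k$ to $\pm r_{k-1}$ or $0$. The agents have no choice but to make these moves. Since nature can place the seeds at any depth, the sign of $X$ is determined by arbitrarily fine features of the path.

## 5 Penalized volatility

The argument does not rely on nature's signals being free. Consider the variational preferences (Maccheroni, Marinacci and Rustichini, 2006)
$$U_i(c)=\inf_{P\in\mathcal P}\mathbb E_P\left[u_i(c)+\int_0^T\xi_i\Big(\frac{d\langle B\rangle_t}{dt}\Big)dt\right].\tag{5}$$
Assume that the $\xi_i$ are nonnegative, convex and continuous on $[\underline\sigma^2,\overline\sigma^2]$, and that they vanish at a common benchmark $\sigma_0^2<\overline\sigma^2$. An example is the relative entropy penalty of Hansen (2021), restricted to this interval, for which $\xi_i(x)$ is proportional to $x/\sigma_0^2-1-\log(x/\sigma_0^2)$.

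**Proposition 5.1.** *Under (A), the conclusion of Theorem 2.1(ii) holds for the preferences (5).*

Thus a smooth, strictly convex penalty does not restore existence. Nature can signal with small distortions, and the endowment can offset their cost.

## 6 Conclusion

This paper characterized the maxmin preferences for which an economy with ambiguous volatility always has an equilibrium in quasi-continuous claims. They are exactly those with a common constant relative risk aversion.

The obstruction lies in the commodity space. In the economy of section 4, the missing utility vectors are delivered by Borel consumption plans that are not quasi-continuous. A general existence theory must therefore enlarge the space or restrict the endowments. My endowment depends on the whole path, and I do not know whether equilibrium can fail when $e$ is a smooth function of $B_T$ alone.

## A Proofs for section 3

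### Proof of proposition 3.1

Each $v_i$ is $C^1$ with $v_i'>0$, and $\alpha_i(\mu,q)$ depends on $q$ only through $q_i$. It suffices to choose $\bar y$ so that the $I$ functions $\mu\mapsto\alpha_i(\mu,\bar y_i)$ are linearly independent on the lotteries supported in $[-\delta,\delta]$.

Drop the index $i$. Consumption $c(s)=(u')^{-1}(\exp(-s))$ satisfies $c'(s)=\exp(s)v'(s)$ and $c(-\infty)=0$. Hence relative risk aversion is a constant $R$ exactly when $v'$ has the form $A\exp(\zeta s)$, and then $\zeta=1/R-1$.

Let $\mu$ put mass $1-p$ at $0$ and mass $p$ at $t$, and let $\Delta=v(\cdot+t)-v$. Then $\alpha(\mu,v(s))=\exp(a)$, where $v(a)+p\Delta(a)=v(s)$. Therefore
$$\partial_p\,\alpha(\mu,v(s))\big|_{p=0+}=-\exp(s)\,\Delta(s)/v'(s).\tag{6}$$

For the agents with constant relative risk aversion, choose $\bar y_i=v_i(0)$. Then (6) equals $-\int_0^t\exp(\zeta_is)\,ds$. The $\zeta_i$ are distinct by (A), so the functions belonging to these agents are linearly independent.

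For any other agent, choose $L$ such that $v'$ is not of the form $A\exp(\zeta s)$ on $(-L,L)$. I claim that, for every $\delta>0$, the functions $\mu\mapsto\alpha(\mu,v(s))$ with $|s|<L$ span an infinite-dimensional space. Given the claim, these agents can be added one at a time while preserving independence, with $\bar y_i\in v_i([-L,L])$.

Suppose that the claim fails. We may assume $\delta<L/2$. Since row rank equals column rank, the functions $s\mapsto\alpha(\mu,v(s))$ span a finite-dimensional space $E$ of functions on $(-L,L)$. This space is closed under pointwise limits, so it contains (6).

The translates $v(\cdot+t)$ with $|t|\le\delta$ therefore lie in a finite-dimensional space of functions on $(-L,L)$. So do all distributional derivatives of $v$, which are limits of difference quotients. Thus $v$ solves a linear differential equation with constant coefficients, and it agrees on $(-L,L)$ with an exponential polynomial. (This argument is classical; see Anselone and Korevaar, 1964.) From now on $v$ denotes that entire function.

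By the choice of $L$ and Hadamard's factorization theorem, $v'$ has a complex zero $s_0$, of order $m\ge1$ say. Choose $t\in(0,\delta)$ with $\Delta(s_0)\ne0$, and let $\mathcal D=(1/v')\,d/ds$. For $|s|<L/2$ and $j\ge1$, Lagrange's inversion formula gives
$$\partial_p^j\,\alpha(\mu,v(s))\big|_{p=0+}=(-1)^j\,\mathcal D^{j-1}\big[\Delta^j\,\mathcal D\exp\big](s).$$
These functions lie in the restriction of $E$ to $(-L/2,L/2)$. The $j$th extends meromorphically, with a pole of order exactly $j(m+1)-1$ at $s_0$. They are therefore linearly independent, which is a contradiction. ∎

### Proof of lemma 3.2

Part (i) holds for small $\rho$ by continuity. Choose $\theta$ so that $\theta|\bar y-b(\beta)|/(1-\theta)<\rho/4$. Choose $\Lambda>0$ so that
$$C(y+h)\le C(y)+\nabla C(y)\cdot h+\Lambda|h|^2$$
whenever $y$ and $y+h$ lie in a small ball around $b(\beta)$, and set $\kappa=4\Lambda/\theta$. Part (ii) then holds for small $r$.

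For (iii), let $h=(\gamma(x)-\gamma(p))/\theta$. Then $\beta(p)\cdot h=-\kappa(x-p)^2/\theta$, and $|h|\le2|x-p|/\theta$ when $r$ is small. Since $\nabla C(b(\beta(p)))=\beta(p)$, the displayed inequality gives the result. ∎

## B Proofs for section 4

### Proof of lemma 4.1

Let $Q^n$ be the running sum of squared increments of $B$ along the $n$th dyadic partition. It is a continuous function of the path. By Itô's formula and Doob's inequality, $\sup_P\mathbb E_P\|Q^n-\langle B\rangle\|_\infty^2\to0$. The laws of $(B,\langle B\rangle)$ are tight, so $F(B,Q^n)\to F(B,\langle B\rangle)$ in $\|\cdot\|_1$ for every bounded continuous $F$. Hence $F(B,\langle B\rangle)\in\mathbb H$.

Signals and draws are continuous functions of $(B,\langle B\rangle)$ on the closed set where the second path has slopes in $[\underline\sigma^2,\overline\sigma^2]$. By Tietze's extension theorem, they belong to $\mathbb H$.

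Optional stopping of the martingales $\exp(\mathrm i\lambda B+\lambda^2\langle B\rangle/2)$ shows that, given $\mathcal F_s$, the increment $B_\tau-B_s$ is centered normal with variance $\underline\sigma^2|J|$. Finally, $\min\{1,(f-\Upsilon_J)^+/\eta\}$ belongs to $\mathbb H$ and is within $\eta$ of $\mathbf 1\{\Upsilon_J<f\}$ in $\|\cdot\|_1$. ∎

### Proof of proposition 4.2

*Step 1: a martingale.* At most one $n$ satisfies $\phi_n(\nu)>\frac12$. If there is none, set $X\equiv0$. Otherwise, start $X$ at zero and change it only at the draws of live stages of depth $k\le n$, of which there are finitely many:

- at a seed, add $\hat x_\ell$;
- at a trial, multiply by $1/\pi_k$ if the node succeeds and by $0$ if it fails.

Live stages belong to open nodes, ancestors of open nodes are open, and live seeds have depth $n$.

Let $j$ be an open node of depth $k\le n$. If $\mathcal E(j)$ is empty, no stage precedes its block. Otherwise, the stage just before its block is the trial of a member of $\mathcal E(j)$, which is live and has failed. In both cases $X=0$ at the start of the block. It follows that $X=0$ before every live seed and throughout every live stage of depth greater than $n$.

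Next, $|X|\le r_k$ just before the trial of $j$. This is clear for $k=n$. For $k<n$, the value in question is the one left by the trial of the last open child of $j$. By downward induction, its modulus is at most $r_{k+1}/\pi_{k+1}=r_k$.

Consequently $|X|\le r$, and the following hold under every prior.

(a) Each increment of $X$ has conditional mean zero and conditional variance at most $S_\ell$.

(b) If $\lambda_\ell\ne0$, then the value of $X$ after the draw of stage $\ell$ is $\hat x_\ell$.

From now on, $X$ without a subscript is the terminal value. Since $\lambda_\ell$ is known at the end of stage $\ell$, we have, conditionally on the history before the cascade,
$$\mathbb E_PX=0,\qquad\mathbb E_PX^2\le\mathbb E_PS,\qquad\mathbb E_P[\lambda_\ell(X-\hat x_\ell)]=0.\tag{7}$$

*Step 2: a Borel plan.* Deliver the utility vector $y$ on tails and $b(\chi)$ on the exit and corner events. On the smooth event, deliver
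$$b(\beta(p))+\big(\gamma(X-V)-\gamma(p)\big)/\theta .$$
By Lemma 3.2(iii) this costs at most $e$. Divide any remainder equally.

By (2), the conditional expected utility on the exit event is at least $\bar y$. On heads without exit, conditionally on the history before $\Upsilon^2$, it is at least
$$\bar y+w+\gamma(X-V)=\bar y+Xd+\kappa g\Big(S-X^2+2\sum_\ell\lambda_\ell(X-\hat x_\ell)\Big),$$
by (2), (3) and (4). Since $g$ is positive, (7) shows that expected utility is at least $y^*=\frac12(\bar y+y)$ under every prior.

*Step 3: approximation.* The agents' shares of $e$ under this plan take values in a compact convex set $\Sigma$ of strictly positive probability vectors. Let $\mathcal S$ be the set of continuous maps $\omega:\Omega\to\Sigma$. Let $\mathcal Q$ be the set of tuples $(t_1P_1,\dots,t_IP_I)$, where $t$ is a probability vector and $P_i\in\mathcal P$. This set is convex and weakly compact.

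The function
$$F(\omega,Q)=\sum_i\int\big(u_i(\omega_ie)-y_i^*\big)\,dQ_i$$
is concave in $\omega$, and affine and continuous in $Q$. By the minimax theorem of Fan (1953),
$$\sup_{\omega\in\mathcal S}\min_{Q\in\mathcal Q}F(\omega,Q)=\min_{Q\in\mathcal Q}\sup_{\omega\in\mathcal S}F(\omega,Q).$$
For fixed $Q$, the Borel shares of step 2 can be approximated in $L^1(\sum_iQ_i)$ by members of $\mathcal S$. The right side is therefore nonnegative. The left side equals $\sup_\omega\min_i\big(U_i(\omega_ie)-y_i^*\big)$, and $\omega_ie\in\mathbb H$. ∎

### Proof of proposition 4.3

*Step 1: continuation utilities.* Let $f_i=\max\{u_i(c_i),-K\}\in\mathbb H$. The vector $\chi$ stays in a compact subset of the open orthant, and $u(c)$ is bounded above. For $K$ large, (1) therefore gives
$$\chi\cdot f\le\chi\cdot b(\chi).\tag{8}$$

Let $W$ be a Brownian motion with filtration $(\mathcal G_t)$. A *rule* $A$ assigns to each signal slot $J$ a random variable $A_J\in[0,1]$ that is known at the start of $J$, with all but finitely many of them identically zero. Let $B^A$ be the integral against $W$ with variance $\underline\sigma^2+(\overline\sigma^2-\underline\sigma^2)A_J$ on each signal slot and $\underline\sigma^2$ elsewhere. The law of $B^A$ is in $\mathcal P$, its signals are the $A_J$, and its draws are functions of $W$ that do not depend on $A$.

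Let $\hat c$ be the expectation of $c$ given tails under the zero rule. For the rest of the proof, all probabilities are conditional on heads. For $t=0$ or $t$ an endpoint of a slot, define componentwise
$$Y_t^A=\operatorname*{ess\,inf}_{A'}\ \mathbb E\big[f(B^{A'})\mid\mathcal G_t\big],$$
where $A'$ ranges over the rules that agree with $A$ before $t$. These rules can be pasted along events in $\mathcal G_t$, so the infimum commutes with conditional expectations. Hence
$$Y_s^A\le\mathbb E[Y_t^A\mid\mathcal G_s]\qquad(s\le t).\tag{9}$$

The vector $Y_0$ is deterministic and does not depend on the rule. Put $h=\bar y-Y_0$. Using an arbitrary rule on heads, and the zero rule with Jensen's inequality on tails, gives $U(c)\le\frac12(Y_0+u(\hat c))$.

*Step 2: upper bounds.* Consider the time just after $\Upsilon^2$. On the corner event, choose $a^3=m/I$, divide (8) by $\exp(s)$, and use (2). This gives
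$$\alpha(\mu_m,q)\cdot(Y-q)\le0\quad\text{for every }m.$$
On the exit event the same holds with $\bar y$ in place of $q$. Taking $a^1=1$ and using (9) yields $\alpha(\mu_m,\bar y)\cdot h\ge0$. It remains to show that $h\ne0$.

From now on take $a^1=0$. By Lemma 3.2, we have $\beta(p)\cdot Y\le\beta(p)\cdot q$ on the corner event. By (8), we have $\beta(p)\cdot Y\le\beta(p)\cdot b(\beta(p))$ on the smooth event. Average over $\Upsilon^2$, and note that nature can choose any $p\in[-4r,4r]$. At the end of the cascade, therefore,
$$\beta(p)\cdot Y\le\beta(p)\cdot(\bar y+w+\gamma(p))\quad\text{for all }|p|\le4r .$$

Introduce the coordinates $x=d\cdot(Y-\bar y)$ and $z=\beta\cdot(Y-\bar y)/\kappa$, so that $\beta(p)\cdot(Y-\bar y)=\kappa(z+2px)$. By (4), the last inequality becomes
$$z+2px\le S+(p+V)^2-2\sum_\ell\lambda_\ell\hat x_\ell\qquad(|p|\le4r).\tag{10}$$
Since $\beta(p)$ is positive, (9) shows that $z+2px$ is a submartingale for each such $p$.

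*Step 3: forcing.* Suppose that $h=0$, so that $(x,z)$ starts at $(0,0)$. Fix $n$. Use the deterministic rule that sets $\nu=1/n$, sets $a_\ell=1$ at the seeds of depth $n$ and the trials of depth at most $n$, and sets all other signals to zero.

Number the stages with $a_\ell=1$ in time order as $1,\dots,M$. Let $t_m$ be the end of the draw of stage $m$, with $t_0=0$. Let $(x_m,z_m)$ be the coordinates of $Y_{t_m}$. Let $X_m$ be the value at $t_m$ of the martingale in the proof of Proposition 4.2, and let $\bar S_m$ be the total subsidy of the first $m$ stages.

Let $D_m$ be the event that, at each live trial among the first $m$ stages, the incoming value of $|X|$ is exactly $r_k$, where $k$ is the depth of the trial. Then $D_m\in\mathcal G_{t_{m-1}}$. I claim that
$$(x_m,z_m)=(X_m,\ \bar S_m-X_m^2)\quad\text{on }D_m.\tag{11}$$

This holds for $m=0$. For the induction step, let $k$ be the depth of stage $m$. Put $\Lambda_m=r_{k-1}$ if the stage is a live seed or a live failed trial, and $\Lambda_m=0$ otherwise.

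At $t_m$, nature can deviate by choosing the threat $\lambda\in\{0,\pm\Lambda_m\}$ at this stage and setting all later signals in the cascade to zero. The target equals $X_m$ whenever $\Lambda_m>0$. By (9) and (10), the point $(x_m,z_m)$ therefore lies in the convex set
$$\mathcal C_m=\big\{(x,z):z+2px\le\bar S_m+(p+\lambda)^2-2\lambda X_m\ \text{ for all }|p|\le4r,\ \lambda\in\{0,\pm\Lambda_m\}\big\}.$$
Minimizing over $p$ and $\lambda$ shows that, in the strip $|x|\le2r$, this set is described by
$$z\le\bar S_m-x^2-2\Lambda_m|x-X_m| .$$
Suppose that $|p^*-X_m|\le\Lambda_m$. Then $(X_m,\bar S_m-X_m^2)$ is a strict local maximizer of $z+2p^*x$ on $\mathcal C_m$. By convexity it is the unique global maximizer.

Choose $p^*=0$ at a live seed, $p^*=X_{m-1}/\pi_k$ at a live trial, and $p^*=X_{m-1}$ if the stage is not live. This choice is $\mathcal G_{t_{m-1}}$-measurable, has $|p^*|\le r$, and satisfies $|p^*-X_m|\le\Lambda_m$ for every outcome of the draw.

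On $D_m$, the conditional variance of $X_m$ is exactly $\bar S_m-\bar S_{m-1}$. On this event, with expectations conditional on $\mathcal G_{t_{m-1}}$,
$$\begin{aligned}
z_{m-1}+2p^*x_{m-1}&\le\mathbb E[z_m+2p^*x_m]\\
&\le\mathbb E[\bar S_m-X_m^2+2p^*X_m]\\
&=\bar S_{m-1}-X_{m-1}^2+2p^*X_{m-1}.
\end{aligned}$$
The two ends are equal by the induction hypothesis. Uniqueness of the maximizer now gives (11).

Let $G_n$ be the event that every node of depth less than $n$, including the root, has a successful child. Its complement has probability at most
$$\sum_{k\ge1}N_1\cdots N_{k-1}\exp(-k^2)\le\tfrac43\exp(-1)<\tfrac12,$$
because the ratio of successive terms is $2k^4\exp(-2k-1)<\frac14$.

Under the present rule, every open node of depth $n$ is seeded. On $G_n$, the last open child of an open node of smaller depth is its first successful child. Downward induction on depth shows that $D_M$ holds and $|X_M|=r$. Thus
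$$x_M=X_M\in\{-r,r\}\quad\text{on }G_n,\qquad\Pr(G_n)\ge\tfrac12.\tag{12}$$

*Step 4: contradiction.* Obtain $\widetilde W$ from $W$ by reversing the sign of its increments on the draw slots of the seeds of depth $n$. It has the same law and filtration as $W$. Write $Y=Y_{t_M}$, and let $\widetilde Y$ be the same functional of $\widetilde W$. The reversal preserves $G_n$ and changes the sign of $X_M$. Since $|d|=1$, (12) gives
$$\mathbb E|Y-\widetilde Y|\ge r\quad\text{for every }n.\tag{13}$$

Now let $F$ be a vector of bounded Lipschitz functions on $\Omega$, and define $Y^F$ in the same way as $Y$, with $F$ in place of $f$. Pasting rules gives
$$\mathbb E|Y_i-Y_i^F|\le\sup_A\mathbb E\big|(f_i-F_i)(B^A)\big|\le2\|f_i-F_i\|_1,$$
where the factor 2 comes from conditioning on heads.

The set of continuation rules after $t_M$ is invariant under the reversal. Moreover, paths driven by $W$ and $\widetilde W$ with the same signals differ by $\underline\sigma(W-\widetilde W)$. Hence
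$$|Y_i^F-\widetilde Y_i^F|\le\operatorname{Lip}(F_i)\,\underline\sigma\,\|W-\widetilde W\|_\infty .$$
The reversed slots are disjoint for different $n$, so their total length tends to zero. By Doob's inequality, $\mathbb E\|W-\widetilde W\|_\infty\to0$. It follows that
$$\limsup_{n\to\infty}\mathbb E|Y-\widetilde Y|\le4\sum_i\|f_i-F_i\|_1 .$$
Since $f_i\in\mathbb H$, the right side can be made arbitrarily small. This contradicts (13), so $h\ne0$. ∎

## C Proofs for sections 2 and 5

### Proof of theorem 2.1

*Part (i).* After positive affine transformations, all agents have the same utility function $u$, with relative risk aversion $R$. Let $P^*$ minimize $\mathbb E_Pu(e)$ over $\mathcal P$, and set
$$\Psi(f)=\mathbb E_{P^*}[u'(e)f],\qquad t_i=\Psi(e_i)/\Psi(e),\qquad c_i=t_ie .$$
Since $u(t_ie)$ is a positive affine transformation of $u(e)$, the prior $P^*$ is also a worst case for $c_i$. If $\Psi(c')\le\Psi(e_i)$, concavity gives
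$$U_i(c')\le\mathbb E_{P^*}u(c')\le\mathbb E_{P^*}u(c_i)+t_i^{-R}\,\Psi(c'-c_i)\le U_i(c_i).$$

*Part (ii) under (A).* Take the aggregate endowment of section 4. For small $\eta>0$, let $(e_i)$ be the allocation given by Proposition 4.2 with $y=b(\beta)$. Suppose that $U_i(c_i)\ge U_i(e_i)-\eta$ for all $i$, and take $h$ and $\hat c$ from Proposition 4.3. Then
$$\beta\cdot h+\beta\cdot\big(b(\beta)-u(\hat c)\big)\le4\eta\sum_i\beta_i .$$
Both terms on the left are nonnegative. By Lemma 3.2(i), $|h|$ is bounded by a constant times $\beta\cdot h$. By compactness and the equality case of (1), $u(\hat c)$ is close to $b(\beta)$ when $\eta$ is small. Both estimates are uniform in $c$.

For small $\eta$, therefore, $\nabla C$ is within $\rho$ of $\beta$ on the segment from $u(\hat c)$ to $u(\hat c)-h$. Since $h\ne0$, Lemma 3.2(i) gives $\nabla C\cdot h>0$ on this segment. Thus
$$C(u(\hat c)-h)<C(u(\hat c))\le C(b(\beta)).$$
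Choose $y$ strictly above $u(\hat c)-h$ in every component, with $C(y)\le C(b(\beta))$. Then $\frac12(\bar y+y)$ is strictly above $U(c)$ in every component. By Proposition 4.2, $c$ is strictly dominated.

*Part (ii) in general.* Replace each group of agents with the same constant relative risk aversion by a single agent. At least two agents remain, and (A) holds. Apply the result just proved, and divide the endowment of each merged agent equally within the group.

The members of a group share the certainty equivalent $m=u^{-1}\circ U$. It is positively homogeneous and quasi-concave, hence superadditive on plans where it is positive. Suppose that $U_i(c_i)\ge U_i(e_i)-\eta'$ for all $i$, with $\eta'$ small enough. By superadditivity, the group totals satisfy the corresponding inequalities in the merged economy, so they are strictly dominated there.

Let $c'$ be a group's plan in the dominating allocation. Then $m(c')>m(\sum_jc_j)\ge\sum_jm(c_j)$, where the sums run over the group. Dividing $c'$ in proportion to the numbers $m(c_j)$ makes every member strictly better off.

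*Nonexistence.* An equilibrium allocation satisfies $U_i(c_i)\ge U_i(e_i)$ for all $i$, so it is strictly dominated by some allocation $c'$. Optimality implies $\Psi(c_i')>\Psi(e_i)$ for all $i$. Summing gives $\Psi(e)>\Psi(e)$, a contradiction. ∎

### Proof of proposition 5.1

Fix a small $\delta_0>0$. Redefine the signal $a_J$ as the projection onto $[0,1]$ of
$$\big((\langle B\rangle_t-\langle B\rangle_s)/|J|-\sigma_0^2\big)/\delta_0 .$$
Let rules use the variance $\sigma_0^2+\delta_0A_J$ on signal slots and $\sigma_0^2$ elsewhere. Under a rule, the draws are still functions of $W$ alone. Define
$$\Gamma_i=\sum_J|J|\,\xi_i(\sigma_0^2+\delta_0a_J)\in\mathbb H,$$
where the sum runs over signal slots, and let $\Gamma'$ be the same vector without the slot of $a^3$. By Jensen's inequality, agent $i$'s realized penalty is at least $\Gamma_i$ under every prior. It equals $\Gamma_i$ under every rule. Choose $\delta_0$ so that $|\Gamma|\le\rho/4$.

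In the definition of $\chi$, replace $\bar y$ by $\bar y-\Gamma$ on the exit event. On the corner event, replace $q$ by $q'-\Gamma$, where $q'=q-\theta\Gamma'/(1-\theta)$. Both new vectors are within $\rho$ of $\bar y$.

Now add $\Gamma$ to realized utility in the proofs of Propositions 4.2 and 4.3, and to both $f$ and $b(\chi)$ in (8). The conditional mean of $b(\chi)+\Gamma$ is $\bar y$ on the exit event and $q'$ on the corner event. On the smooth event utility rises by at least $\Gamma'$, with equality when $a^3=0$. On tails it rises by $\Gamma\ge0$, with equality under the zero rule.

Since $(1-\theta)q'+\theta\Gamma'=(1-\theta)q$, the lower bound in step 2 of Proposition 4.2 and inequality (10) are unchanged. The normals at each corner become $\alpha(\mu_m,q^m)$ for points $q^m$ within $\rho$ of $\bar y$, and Lemma 3.2(i) covers this case. The remaining steps, and the proof of Theorem 2.1(ii) under (A), apply as written, with $\sigma_0$ in place of $\underline\sigma$ in step 4. ∎
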